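# Efficient Proxy Weighting with Potentially Endogenous Proxies and Unknown Shock Distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Proxy weighting is known to identify a structural shock if the proxy is exogenous. We require exogeneity only with respect to shocks that statistical identification cannot separate from the target, and we derive the semiparametric efficiency bound for every pattern of the remaining exogeneity restrictions. We propose a proxy weighting posterior that attains this bound without knowledge of the pattern, the shock densities, the number of Gaussian shocks, or the functional form of the proxy. It does so if and only if the prior mass near exogeneity is slowly varying. The worst-case cost of shrinkage must exceed order $T^{-1/2}$, but only by a factor that can diverge arbitrarily slowly.

## 1 Introduction

A proxy identifies a shock in a structural vector autoregression (SVAR) if it is correlated with that shock and with no other, see Stock and Watson (2012) and Mertens and Ravn (2013). The second requirement is often disputed. Independent non-Gaussian shocks can be identified without it, see Lanne et al. (2017), but the resulting estimates can be imprecise.

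Keweloh, Klein and Prüser (2023), henceforth KKP, reweight the SVAR likelihood with the proxy moment conditions. Their Proposition 1 shows that, for a valid proxy, the weight vanishes asymptotically at every rotation with an incorrect target column. They then combine the weights with a non-Gaussian likelihood and a prior that shrinks towards exogeneity. The intention is to gain precision from exogenous proxies and to be protected against endogenous ones. KKP support both properties by simulations and note that an analytical proof of efficiency gains is difficult.

In this paper, we weaken the exogeneity assumption of their proposition and strengthen its conclusion to an efficient Bernstein–von Mises theorem. The contribution has three parts.

First, we derive the efficiency bound of an oracle who knows which exogeneity restrictions hold. The shock distributions are unknown, and any number of shocks may be Gaussian or dependent. For independent shocks and a strongly exogenous proxy, the bound has a closed form, which gives the gains over using either source of identification alone.

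Second, our main result, Proposition 3, constructs a single proxy weighting posterior that attains the oracle bound under every exogeneity pattern. Its credible intervals have asymptotically exact coverage. We give a necessary and sufficient condition on the shrinkage prior, and we determine the cost of adaptation when the proxy is weakly endogenous.

Third, we show why the original procedure has to be modified. Its prior leads to an improper posterior. Its weights understate the estimation uncertainty for a non-Gaussian target, and they can make a valid proxy harmful.

Several literatures are related. Schlaak et al. (2023) and Angelini et al. (2024) use volatility changes to deal with invalid proxies. Nguyen (2025), Huang and Neri (2026), and Francis et al. (2026) place priors or restrictions on the contamination. Maxand (2020) identifies the non-Gaussian shocks when several others are Gaussian, and our identification result combines this insight with the usual proxy argument. Efficiency theory without proxies is due to Amari and Cardoso (1997) and Chen and Bickel (2006); see also Hoesch et al. (2024) and Starck (2025). For finite sets of doubtful moment conditions, Liao (2013) obtains oracle GMM estimators, and Chib et al. (2018) and Chernozhukov et al. (2025) develop Bayesian methods. To our knowledge, the bound for the combined model, its adaptive attainment, and the characterization of the priors are new.

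Like KKP, we work with a pseudo-likelihood. Like their proposition, our results are asymptotic and concern the impact of one shock with one relevant proxy. We additionally assume fourth moments, jointly i.i.d. innovations and, for efficiency, finite Fisher information.

Section 2 develops identification, the bound, and the posterior. Section 3 computes the efficiency gains, and Section 4 concludes. The appendix contains all proofs.

## 2 SVARs

Consider an SVAR with $n\ge2$ variables and fixed initial values,
$$y_t=\nu+A_1y_{t-1}+\dots+A_py_{t-p}+u_t,\qquad u_t=B_0\varepsilon_t. \tag{1}$$
The observed proxy $\zeta_t$ may depend linearly on a constant and on $p$ lags of $(y_t,\zeta_t)$. Its innovation is $z_t$. We omit time indices in population expressions and write $|\cdot|$ for the Euclidean norm. A bar denotes a sample mean.

**Assumption 1.** The VAR for $(y_t,\zeta_t)$ is stable and $B_0$ is invertible. The vectors $(z_t,\varepsilon_t)$ are i.i.d. with mean zero and a finite nonsingular covariance matrix. Moreover, $E[\varepsilon\varepsilon']=I$, $E|\varepsilon|^4<\infty$, and $E[z^2|\varepsilon|^2]<\infty$.

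The dependence of $z$ on $\varepsilon$ may be nonlinear, so censored narrative proxies are covered. The target is $\varepsilon_1$, and its impact $b_0$ is the first column of $B_0$. We write $\mu=E[z\varepsilon]$ and $\gamma=\mu_1$. Least squares residuals are denoted by $\hat u_t$ and $\hat z_t$.

### 2.1 Identification with an endogenous proxy

Let $v$ be a random vector with mean zero and identity covariance matrix. We call a unit vector $w$ an *independent direction* of $v$ if $w'v$ is independent of $(I-ww')v$. The direction is *non-Gaussian* if $w'v$ is not Gaussian.

Let $N$ index the shocks that are non-Gaussian and independent of the vector of all other shocks, and let $R$ index the rest. The *blocks* are the singletons $\{j\}$, $j\in N$, together with $R$ if it is nonempty. The blocks are mutually independent and unknown to the researcher. For a block $c$, let $P_c$ be the coordinate projection and let $\varepsilon_c$ and $\mu_c$ be the subvectors. The block containing the target is $a$.

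**Assumption 2.**
1. The vector $\varepsilon_R$ has no non-Gaussian independent direction.
2. **Relevance:** $\gamma>0$, and $\gamma>|\mu_c|$ for every block $c\ne a$.
3. **Exogeneity within the block:** $\mu_j=0$ for $j\in a\setminus\{1\}$.

Part 1 holds whenever the shocks are mutually independent, however many are Gaussian. Part 2 is the labeling rule of Bertsche and Braun (2022) and KKP, applied to blocks. Part 3 is void if $1\in N$. It is also void under KKP's assumption of independent shocks of which at most one is Gaussian.

Our preliminary estimator uses Gaussian-weighted covariance matrices, an idea from Yeredor (2000), Anderson et al. (2015), and Bedychaj et al. (2019). For $\Sigma=B_0B_0'$ and $v=\Sigma^{-1/2}u$, define
$$M(\xi)=\nabla_\xi^2\log E\big[\exp(\xi'v-|v|^2/2)\big]. \tag{2}$$
Let $\hat M$ be the sample version based on $\hat\Sigma^{-1/2}\hat u_t$, where $\hat\Sigma=\overline{\hat u\hat u'}$. Draw $\xi_1,\dots,\xi_{n+2}$ independently from $\mathcal N(0,I)$ and hold them fixed. All results hold for almost every draw.

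Retain a unit eigenvector $w$ of $\hat M(\xi_1)$ if it passes two checks:

- Its eigenvalue is more than $T^{-1/3}$ away from $1/2$ and from the other $n-1$ eigenvalues.
- $|(I-ww')\hat M(\xi_2)w|\le T^{-1/3}$.

Order the retained vectors by eigenvalue and sign them so that $w'\xi_1\ge0$. Complete them to an orthogonal matrix $\tilde O$ by Gram–Schmidt, using $\xi_3,\xi_4,\dots$. Each retained vector forms a block, and the added vectors together form one more. Set
$$\tilde B=\hat\Sigma^{1/2}\tilde O,\qquad \tilde\varepsilon_t=\tilde B^{-1}\hat u_t,\qquad\tilde\mu=\overline{\hat z\tilde\varepsilon},$$
and estimate $a$ by the block with the largest $|\tilde\mu_c|$.

**Proposition 1.** *Let Assumptions 1 and 2 hold.*

1. *The impact $b_0$ is identified.*
2. *The blocks and $a$ are recovered with probability tending to one. Moreover, $\tilde B=B_0U+O_p(T^{-1/2})$ for a fixed orthogonal $U$ that only reorders the blocks and transforms each within itself. Hence $\tilde BP_a\tilde\mu/|P_a\tilde\mu|=b_0+O_p(T^{-1/2})$.*
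3. *If $a$ contains more than one shock, $b_0$ is not identified without Assumption 2.3.*

*Proof.* In the appendix.

A researcher who does not want to rely on independence can declare all shocks to be one block and retain no eigenvector. Assumption 2.1 is then unnecessary, and the other two parts reduce to the valid proxy of KKP's Proposition 1.

### 2.2 The efficiency bound

The restrictions $\mu_c=0$ for $c\neq a$ are not needed for identification. We now determine how much information they carry when they are true.

**Assumption 3.** Each $\varepsilon_c$ has a density $f_c$ such that $\sqrt{f_c}$ has a square integrable weak gradient. The variable $z$ is not almost surely a function of $\varepsilon$.

Let $\psi$ stack the scores $\psi_c=-\nabla f_c/f_c$, and let $J_c=E[\psi_c\psi_c']$. Let $s$ collect the variables $s_{jk}=\psi_j\varepsilon_k$ for all ordered pairs $(j,k)$ in different blocks, and let $\mathcal I=E[ss']$. For a vector indexed by these pairs, $\operatorname{mat}(\cdot)$ is the $n\times n$ matrix with those entries and zero diagonal blocks. With $e=P_a\mu/\gamma$, define
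$$\begin{aligned}
h&=\operatorname{mat}(\mathcal I^{-1}s),\\
X&=(z-E[z\mid\varepsilon])\varepsilon+\sum_c\big(E[z\varepsilon\mid\varepsilon_c]-\mu\big)+E[z\varepsilon s']\mathcal I^{-1}s,
\end{aligned}\tag{3}$$
and
$$d=X-h\mu,\qquad \phi=B_0\Big[\tfrac12\big((e'\varepsilon)^2-1\big)e+he+\gamma^{-1}(P_a-ee')d\Big]. \tag{4}$$

The *exogeneity pattern* $S$ is the union of the blocks $c\ne a$ with $\mu_c=0$. Put
$$Q=E[\phi d_S']\,E[d_Sd_S']^{-1},\qquad\phi_S=\phi-Qd_S,\qquad V_S=E[\phi_S\phi_S']. \tag{5}$$
Terms with an empty index set are zero. Lemma 2 shows that the inverses exist.

The *oracle model* consists of all structures in which the given blocks are independent, $\mu_S=0$, and Assumptions 1, 2.2, 2.3, and 3 hold for these blocks. The distribution within each block is otherwise unrestricted. An estimator is *regular* if the limit distribution of its normalized error is unchanged along smooth $T^{-1/2}$-perturbations within the model.

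**Proposition 2.** *Under Assumptions 1–3, the limit distribution of every estimator of $b_0$ that is regular in the oracle model is the convolution of $\mathcal N(0,V_S)$ with another distribution. A regular estimator has the limit $\mathcal N(0,V_S)$ if and only if it equals $b_0+\bar\phi_S+o_p(T^{-1/2})$.*

*Proof.* In the appendix.

### 2.3 An efficient proxy weighting approach

We express independence through characteristic functions, following Eriksson and Koivunen (2003) and Starck (2025), and regularize as in Carrasco and Florens (2000). The same moments remove noise from the proxy moments, in the spirit of Brown and Newey (1998).

Let $\hat\kappa(\omega)$ be the sample mean of $\exp(\mathrm i\omega'\tilde\varepsilon_t)$, and define
$$\begin{aligned}
\hat g(\omega)&=\hat\kappa(\omega)-\prod_c\hat\kappa(P_c\omega),\\
\hat G_t(\omega)&=\exp(\mathrm i\omega'\tilde\varepsilon_t)-\hat\kappa(\omega)-\sum_c\big[\exp(\mathrm i\omega'P_c\tilde\varepsilon_t)-\hat\kappa(P_c\omega)\big]\prod_{c'\ne c}\hat\kappa(P_{c'}\omega),\\
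\hat\Gamma_{jk}(\omega)&=\frac1T\sum_t\mathrm i\omega_j\tilde\varepsilon_{kt}\exp(\mathrm i\omega'\tilde\varepsilon_t).
\end{aligned}\tag{6}$$
Fix a sequence $\omega^{(1)},\omega^{(2)},\dots$ that visits every point of $\mathbb Q^n$ and satisfies $|\omega^{(l)}|\le l$. Stack real and imaginary parts over the first $K=\lceil\log T\rceil$ frequencies. This gives vectors $\hat g$ and $\hat G_t$, and a matrix $\hat\Gamma$ with one column for each entry of $s$. Let
$$\hat W=\Big(\overline{\hat G\hat G'}+I/K\Big)^{-1},\qquad\hat L=(\hat\Gamma'\hat W\hat\Gamma)^{-1}\hat\Gamma'\hat W,\qquad \hat D=\overline{\hat z\tilde\varepsilon\hat G'}\,\hat W(I-\hat\Gamma\hat L).$$
With $\hat H=\operatorname{mat}(\hat L\hat g)$, set
$$\hat B=\tilde B(I+\hat H),\qquad\hat\mu=(I-\hat H)\tilde\mu-\hat D\hat g,\qquad\hat b=\hat BP_a\hat\mu/|P_a\hat\mu|. \tag{7}$$

To estimate the covariance matrix, let $\hat h_t=\operatorname{mat}(\hat L\hat G_t)$ and $\hat X_t=\hat z_t\tilde\varepsilon_t-\tilde\mu-\hat D\hat G_t$. Insert these, together with $\hat B$, $\hat\mu$, $\hat\gamma=|P_a\hat\mu|$, and $\tilde\varepsilon_t$, in (4). Let $\hat V$ be the sample second moment matrix of the resulting $(\hat\phi_t,\hat d_{-a,t})$, where $-a$ denotes the coordinates outside $a$.

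The parameters are the impact $b$ and the vector $m$ of proxy covariances outside block $a$. The *efficient proxy weighting posterior* is
$$p(db,dm\mid\text{data})\propto\exp\left(-\frac T2\begin{pmatrix}\hat b-b\\ \hat\mu_{-a}-m\end{pmatrix}'\hat V^{-1}\begin{pmatrix}\hat b-b\\ \hat\mu_{-a}-m\end{pmatrix}\right)db\,\Pi(dm). \tag{8}$$
This is a Gaussian pseudo-likelihood of the kind used by Müller (2013). It is the product of a likelihood for $\hat b$, which uses no doubtful restriction, and a weight equal to the conditional density of the proxy moments given $\hat b$.

Under the prior $\Pi$, the blocks $m_c$ are independent and rotation invariant, and $|m_c|$ has distribution function $F$. We require that $F$ does not depend on $T$ and has a positive continuous density on $(0,\infty)$. An atom at zero is allowed. We call $F$ *slowly varying* if
$$F(2x)/F(x)\to1\quad\text{as }x\downarrow0. \tag{9}$$

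**Proposition 3.**

1. *If $F$ is slowly varying, then for every data-generating process satisfying Assumptions 1–3,*
$$\big\|p(b\in\cdot\mid\text{data})-\mathcal N(b_0+\bar\phi_S,\,V_S/T)\big\|_{TV}\overset p\to0. \tag{10}$$
2. *If $F$ is not slowly varying, then for every $n\ge2$ there is such a process, with a valid proxy, for which (10) fails.*

*Proof.* In the appendix.

By (10) and the central limit theorem, the posterior medians attain the bound of Proposition 2, and equal-tailed credible intervals have asymptotically exact coverage. The proof also shows that $\hat b$ is consistent and that $\hat V$ has a nonsingular limit. Hence the likelihood in (8) vanishes at every $b\ne b_0$, as in KKP's Proposition 1, but now also for an endogenous proxy.

Spike-and-slab priors satisfy (9). Normal, Student $t$, Laplace, and horseshoe priors do not. KKP use a normal prior whose variance is inverse Gamma with both hyperparameters equal to zero. Integrating out the variance gives a density proportional to $1/|m_j|$. Their weight is positive and continuous at $m=0$, so their posterior has infinite mass, a problem of the type described by Hobert and Casella (1996). A proper alternative satisfying (9) is
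$$F(x)=\frac1{1+\log(1+1/x)}. \tag{11}$$
Near zero, its density differs from theirs only by the factor $\log^{-2}(1/x)$. Logarithmic adjustments of shrinkage priors are also studied by Hamura et al. (2020).

### 2.4 Weakly endogenous proxies

Proposition 3 holds for each fixed process. Ideally, the estimation error would also be of order $T^{-1/2}$ uniformly in the degree of endogeneity. The first part of the next proposition rules this out for every efficient method. It is an instance of the phenomenon studied by Leeb and Pötscher (2008) and Armstrong et al. (2025). The second part shows that any diverging factor suffices.

**Proposition 4.**

1. *Let Assumptions 1–3 hold and let $b^*=b_0+\bar\phi_S+o_p(T^{-1/2})$ be an estimator. For every vector $\delta$ there is a contiguous sequence of structures satisfying these assumptions, with impacts $b_T$ and $\sqrt T\mu_S=\delta$, along which*
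$$\sqrt T(b^*-b_T)\overset d\to\mathcal N(-Q\delta,V_S).$$
*The bias is unbounded in $\delta$ whenever exogeneity yields a gain, that is, whenever $Q\neq0$.*
2. *For every sequence $1\le r_T\to\infty$ there is a slowly varying $F$ with the following property. For each $C_0$ there is a $C$ such that*
$$E\big[\,|b-\hat b|\ \big|\ \text{data}\big]\le C\,r_T/\sqrt T$$
*for all $T$ and all samples with $|\hat\mu|\le C_0$ and eigenvalues of $\hat V$ in $[1/C_0,C_0]$. For the prior (11), one can take $r_T=\sqrt{\log\log(T+16)}$.*

*Proof.* In the appendix.

Part 2 holds sample by sample. Whatever the degree of endogeneity, shrinkage moves the posterior only by order $r_T/\sqrt T$ from an estimator that uses no doubtful restriction.

## 3 Efficiency gains

In this section the shocks are mutually independent and at most one is Gaussian, so all blocks are singletons. We write $\lambda=\gamma^2/E[z^2]$ and $\Delta_j=J_1J_j-1>0$ for $j\ne1$. Asymptotic variances refer to the $j$th coordinate of $\sqrt TB_0^{-1}$ times the estimation error.

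### 3.1 Combining both sources of information

Let $\beta=E[z\psi_1]$, $\sigma_\eta^2=E[\operatorname{Var}(z\mid\varepsilon_1)]$, and $\rho=\beta^2/\sigma_\eta^2$.

**Proposition 5.** *Let Assumptions 1–3 hold and let $(z,\varepsilon_1)$ be independent of the other shocks. Then $V_S=B_0\operatorname{diag}(v_1,\dots,v_n)B_0'$, where $v_1=\operatorname{Var}(\varepsilon_1^2)/4$ and*
$$\frac1{v_j}=J_j-\frac1{J_1+\rho}\ \ge\ \lambda+(J_j-1),\qquad j\ne1. \tag{12}$$
*The efficient estimator that ignores exogeneity has precision $J_j-1/J_1$. The usual moment-based proxy estimator has precision $\lambda$.*

*Proof.* In the appendix.

The combination is strictly better than the proxy alone whenever shock $j$ is non-Gaussian. It is strictly better than statistical identification alone if and only if $\beta\neq0$. For a linear proxy, $\beta=\gamma$. In general, the second gain depends on the covariance of the proxy with the score of the target, rather than with the target itself.

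### 3.2 Why do we change the weights?

With $\mu_{-1}=0$ imposed, KKP add
$$-\frac{1}{2E[z^2]}\sum_{j\ne1}\Big(T^{-1/2}\sum_tz_t(B^{-1}u_t)_j\Big)^2$$
to the log-likelihood. This treats the proxy moments as uncorrelated with the likelihood score. To isolate the consequences, suppose that $u_t$ is observed and that the densities are known. Write $B^{-1}=(I-H/\sqrt T)B_0^{-1}$.

**Proposition 6.** *In the setting of Proposition 5, let $z=\gamma\varepsilon_1+\eta$ with $\eta$ independent of $\varepsilon$. Let the densities be positive, with scores that have bounded first and second derivatives. Then KKP's objective is quadratic in $H$ up to $o_p(1)$, uniformly on bounded sets.*

*For the coordinate $H_{j1}$, the inverse curvature of the quadratic is $\tilde v_j=J_1/(\Delta_j+\lambda J_1)$, whereas its maximizer has asymptotic variance*
$$\tilde v_j\Big(1+\frac{2\lambda(J_1-1)}{\Delta_j+\lambda J_1}\Big). \tag{13}$$
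*This exceeds $\tilde v_j$ whenever the target is non-Gaussian. It exceeds the variance obtained without the proxy if and only if $\Delta_j(J_1-2)>\lambda J_1^2$.*

*Proof.* In the appendix.

Table 1 evaluates these formulas. The value $J=1.25$ belongs to the standardized $t_5$ distribution, and $J=4$ is attained by a symmetric mixture of two normal distributions. In these examples the efficiency loss of the original weights is small, but the understatement of uncertainty is considerable.

**Table 1: Asymptotic variances for $\lambda=1/2$.**

| $J_1$ | $J_j$ | Proxy only | Non-Gaussian only | KKP, actual | KKP, inverse curvature | Efficient weighting |
|---|---|---|---|---|---|---|
| 1.25 | 1.25 | 2.000 | 2.222 | 1.274 | 1.053 | 1.241 |
| 4 | 1 | 2.000 | 1.333 | 1.280 | 0.800 | 1.250 |
| 4 | 4 | 2.000 | 0.267 | 0.277 | 0.235 | 0.263 |

## 4 Conclusion

A proxy has to be exogenous only with respect to shocks that statistical identification cannot separate from its target. The remaining restrictions can be left to the data. With corrected weights and a slowly varying prior, the posterior is asymptotically as precise as an oracle who knows which of them hold. This cannot be achieved uniformly in the degree of endogeneity, but the worst-case cost can be made to grow arbitrarily slowly. Weak proxies and finite-sample performance are not covered by our analysis.

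## Appendix: Proofs

Throughout, $C$ is a generic constant, $e_j$ is the $j$th unit vector, and $\Lambda^\circ=\Lambda-\sum_cP_c\Lambda P_c$ is the off-block part of a matrix $\Lambda$.

Let $x_t$ contain the lags of $(y_t,\zeta_t)$ minus their stationary means. Stability gives $\sup_tE|x_t|^2<\infty$, $E|\bar x|^2=O(1/T)$, and the standard least squares representation
$$(\hat u_t',\hat z_t)'=(u_t',z_t)'+\Theta_T(1,x_t')',\qquad\Theta_T=O_p(T^{-1/2}). \tag{A.1}$$
For square integrable $q_t=q(z_t,\varepsilon_t)$, the sequence $x_t(q_t-Eq)$ is a martingale difference. Hence
$$E|\overline{xq}|^2\le C\,E|q|^2/T. \tag{A.2}$$

Let $\mathcal G$ be the space of square integrable functions $g(\varepsilon)$ with $E[g\mid\varepsilon_c]=0$ for every block $c$. Let $L_0^2(\varepsilon_c)$ contain the centered square integrable functions of $\varepsilon_c$, and put
$$\mathcal T=\{q\in L^2:E[q\mid\varepsilon]=0\}\oplus\bigoplus_cL^2_0(\varepsilon_c)\oplus\operatorname{span}(s).$$
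By Lemma 2(i) below, the sum is orthogonal. Thus $X$ is the projection of $z\varepsilon-\mu$ on $\mathcal T$. With $\Pi_{\mathcal G}$ denoting the projection on $\mathcal G$,
$$X=z\varepsilon-\mu-\Pi_{\mathcal G}(z\varepsilon)+E[z\varepsilon s']\mathcal I^{-1}s. \tag{A.3}$$

### A.1 Identification

**Lemma 1.** *A unit vector $w$ is an independent direction of $v$ if and only if it is an eigenvector of $M(\xi)$ for every $\xi$. Its eigenvalue is then an analytic function of $w'\xi$. This function equals $1/2$ if $w'v$ is Gaussian and is nonconstant otherwise.*

*Proof.* The expectation in (2) is the Laplace transform of the law of $v$ weighted by $\exp(-|v|^2/2)$. It is positive and analytic. The weight factorizes over $w'v$ and $(I-ww')v$. By uniqueness of Laplace transforms, $w$ is therefore an independent direction if and only if the log transform is a function of $w'\xi$ plus a function of $(I-ww')\xi$. This is equivalent to $(I-ww')M(\xi)w=0$ for all $\xi$.

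The eigenvalue is then the second derivative of the log transform of the weighted law of $w'v$. It is constant if and only if this nondegenerate law is normal, which holds if and only if $w'v$ is normal. The weighted standard normal law has variance $1/2$. $\square$

**Proof of Proposition 1:**

*Part 1.* Write $v=O\varepsilon$ with the orthogonal matrix $O=\Sigma^{-1/2}B_0$. The matrix $O'M(O\xi)O$ is block diagonal, and block $c$ depends only on the coordinates of $\xi$ in $c$. For $j\in N$, its $j$th diagonal entry is nonconstant and analytic, so it has countable level sets. By Fubini's theorem, for almost every $\xi$ this eigenvalue is simple and different from $1/2$.

By Lemma 1, a non-Gaussian independent direction of $v$ is therefore either $\pm Oe_j$ with $j\in N$, or orthogonal to all these vectors. Assumption 2.1 excludes the second case. The law of $u$ thus determines the projections $OP_cO'$, and hence the vectors $OP_cO'E[zv]=OP_c\mu$. By Assumptions 2.2 and 2.3, the unique longest of these vectors is $\gamma Oe_1=\gamma\Sigma^{-1/2}b_0$, and its length is $\gamma$. This determines $b_0$.

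*Part 2.* The functions of $v$ averaged in $\hat M(\xi)$ are bounded and Lipschitz. By (A.1) and $\hat\Sigma-\Sigma=O_p(T^{-1/2})$, we have $\hat M(\xi)-M(\xi)=O_p(T^{-1/2})$ for each $\xi$.

Fix $\xi_1$ such that the eigenvalues of $M(\xi_1)$ belonging to $Oe_j$, $j\in N$, are simple and different from $1/2$. By Weyl's inequality, with probability tending to one the first check is passed exactly by the sample eigenvalues whose limits are simple and different from $1/2$. Their eigenvectors are $\sqrt T$-consistent up to sign.

If a limit $w$ is an independent direction, the statistic in the second check is $O_p(T^{-1/2})$. Otherwise, the analytic function $|(I-ww')M(\xi)w|^2$ is not identically zero, so it is positive at almost every $\xi_2$. With probability tending to one, the retained vectors are thus exactly the estimates of $\pm Oe_j$, $j\in N$.

For almost every draw, the signs, the order, and the Gram–Schmidt step are nondegenerate in the limit. This gives the expansion of $\tilde B$. It follows that $\tilde\mu=U'\mu+O_p(T^{-1/2})$, and Assumption 2.2 yields the remaining claims.

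*Part 3.* Rotate $\varepsilon_1$ and another shock in $a=R$ by a small angle, and rotate the corresponding columns of $B_0$ in the same way. The data and Assumptions 1, 2.1, and 2.2 are preserved, but the first column changes. $\square$

### A.2 The efficiency bound

**Lemma 2.** *Let Assumptions 1–3 hold.*

*(i) The entries of $s$ lie in $\mathcal G$, and $\mathcal I$ is nonsingular. For bounded smooth $g$ with bounded gradient, $E[g\,s_{jk}]=E[\varepsilon_k\partial_jg]$.*

*(ii) The matrix $V=\operatorname{Var}(\phi,d_{-a})$ is nonsingular. There is a bounded $n$-vector $q^*(z,\varepsilon)$ with $E[q^*\mid\varepsilon]=0$ such that $E[d\,q^{*\prime}]=E[z\varepsilon q^{*\prime}]$ is nonsingular.*

*(iii) If $B=B_0(I+\Lambda)$ and $\mu^*=\mu-\Lambda\mu+\iota$, then $\mu_S^*=(\iota-\Lambda^\circ\mu)_S$. As $(\Lambda,\iota)\to0$,*
$$\frac{BP_a\mu^*}{|P_a\mu^*|}=b_0+B_0\big[(e'\Lambda e)e+\Lambda^\circ e+\gamma^{-1}(P_a-ee')(\iota-\Lambda^\circ\mu)\big]+O(|\Lambda|^2+|\iota|^2).$$

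*Proof.* (i) Integration by parts gives the stated identity, $E\psi=0$, and $E[\psi\varepsilon']=I$. By independence, $s_{jk}\in\mathcal G$, and entries belonging to different pairs of blocks are uncorrelated. Every pair of blocks has the form $(\{j\},c)$ with $j\in N$. The corresponding entries $(\psi_j\varepsilon_c,\psi_c\varepsilon_j)$ have covariance matrix
$$\begin{pmatrix}J_jI&I\\I&J_c\end{pmatrix}.$$
Here $J_c-I=\operatorname{Var}(\psi_c-\varepsilon_c)$ is positive semidefinite. Moreover, $J_j>1$, since $\psi_j=\varepsilon_j$ would make $f_j$ Gaussian. The matrix is therefore positive definite.

(ii) Since $\varepsilon$ has a density and $\operatorname{Var}(z\mid\varepsilon)>0$ with positive probability, $E[\operatorname{Var}(z\mid\varepsilon)\varepsilon\varepsilon']$ is positive definite. For $q^*$, take a bounded, conditionally centered vector sufficiently close in $L^2$ to $(z-E[z\mid\varepsilon])\varepsilon$. The two expectations agree because $d-z\varepsilon$ is a function of $\varepsilon$.

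A nontrivial linear combination of $(\phi,d_{-a})$ has the form
$$\alpha_0((e'\varepsilon)^2-1)+\alpha_1'he+\alpha_2'd,$$
where $P_a\alpha_1=0$ and the coefficients are not all zero. Suppose it vanishes. Its conditionally centered part is $(z-E[z\mid\varepsilon])\alpha_2'\varepsilon$, so $\alpha_2=0$. The other two terms are orthogonal. Hence $\alpha_0=0$ and, by (i), $\alpha_1=0$. This is a contradiction.

(iii) The first claim follows from $\mu_S=0$. Since $P_a\mu=\gamma e$, the first-order term in the second is
$$B_0\big[\Lambda e+\gamma^{-1}(P_a-ee')(\iota-\Lambda\mu)\big].$$
The block diagonal part $\Lambda^d=\Lambda-\Lambda^\circ$ contributes $\Lambda^de-(P_a-ee')\Lambda^de=(e'\Lambda e)e$ to the bracket. $\square$

**Proof of Proposition 2:**

We construct paths in the oracle model that keep the lag coefficients fixed. The data are then equivalent to i.i.d. draws of $(z,u)$, with any means absorbed by the intercepts. We may take $B_0=I$. Let $f=\prod_cf_c$.

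*Scores.* Consider
$$\sigma=\sum_cg_c(\varepsilon_c)+\sum_{j,k}H_{jk}s_{jk}+q.$$
Here $g_c$ is a smooth compactly supported function minus its mean, $H=H^\circ$, and $q$ is bounded with $E[q\mid\varepsilon]=0$. These functions form a dense linear subspace of $\mathcal T$. Subtracting linear combinations of $q^*$ shows that those with $E[d_S\sigma]=0$ are dense in
$$\mathcal T_S=\{\sigma\in\mathcal T:E[d_S\sigma]=0\}.$$
Fix one of them.

*The law of $u$.* Let $w$ have independent blocks with densities $f_c(1+\theta g_c)$. Let $p_\theta$ be the density of
$$u=\prod_{j,k}(I+\theta H_{jk}e_je_k')\,w,$$
with the factors in a fixed order. Each factor has determinant one and acts on $L^2(\mathbb R^n)$ as a strongly continuous unitary group in $\theta$. Since $u_k\partial_j\sqrt f=-s_{jk}\sqrt f/2$ is square integrable, the orbit of $\sqrt f$ under this group has derivative $H_{jk}s_{jk}\sqrt f/2$ at zero. Telescoping the product gives
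$$\big\|\sqrt{p_\theta}-\sqrt f-\tfrac\theta2(\sigma-q)\sqrt f\big\|_2=o(\theta). \tag{A.4}$$
Let $\mathcal E_\theta=\{p_\theta\le2f\}$. Its complement has vanishing $f$-probability, and on the complement $f\le p_\theta\le C(\sqrt{p_\theta}-\sqrt f)^2$. By (A.4), the complement has probability $o(\theta^2)$ under both densities.

*The law of $z$.* For $u\in\mathcal E_\theta$, draw $z$ from $(1+\theta q+\alpha'q^*)P(dz\mid u)$, where $P(dz\mid u)$ is the original conditional law. Otherwise set $z=0$. For any $\alpha=o(\theta)$, this path is differentiable in quadratic mean with score $\sigma$.

Let $\varrho_\theta$ be the square root of its density on $\mathcal E_\theta$ with respect to $P(dz\mid u)\,du$, extended by zero. For small $\theta$ we have $\varrho_\theta\le2\varrho_0$. The change in $E[zu]$ is
$$\int zu\,(\varrho_\theta+\varrho_0)(\varrho_\theta-\varrho_0),$$
and $zu(\varrho_\theta+\varrho_0)\to2zu\varrho_0$ in $L^2$ by dominated convergence. The same argument shows that the mean of $z$ is $O(\theta)$, and the mean of $u$ is $O(\theta)$ by construction. Therefore
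$$\operatorname{Cov}_\theta(z,u)=\mu+\theta E[X\sigma]+o(\theta).$$

*The restrictions.* Center the blocks of $w$ and standardize them by symmetric square roots. The resulting impact matrix is $I+\Lambda$, with $\Lambda=O(\theta)$ and
$$\Lambda^\circ=\theta E[h\sigma]+o(\theta),\qquad e'\Lambda e=\tfrac\theta2E\big[((e'\varepsilon)^2-1)\sigma\big]+o(\theta).$$
Lemma 2(iii) gives $\mu_S(\theta)=\theta E[d_S\sigma]+o(\theta)=o(\theta)$. The vector $\mu(\theta)$ is affine in $\alpha$, and its slope tends to the nonsingular matrix $E[z\varepsilon q^{*\prime}]$. Some $\alpha=o(\theta)$ therefore gives $\mu_S(\theta)=0$ exactly.

Finally, rotate block $a$ so that $P_a\mu(\theta)$ is a positive multiple of $e_1$. For small $\theta$, the structure lies in the oracle model. By Lemma 2(iii), its impact is
$$b_0+\theta E[\phi\sigma]+o(\theta)=b_0+\theta E[\phi_S\sigma]+o(\theta).$$

*Conclusion.* We use Theorem 25.20 and Lemma 25.23 of van der Vaart (1998). Suppose a parameter has derivative $E[\tilde\phi\sigma]$ along paths whose scores $\sigma$ form a linear space, and the entries of $\tilde\phi$ lie in the closure of this space. Then every regular limit is a convolution with $\mathcal N(0,E[\tilde\phi\tilde\phi'])$. It equals this normal law exactly when the estimator is asymptotically linear with influence function $\tilde\phi$. By (5), the entries of $\phi_S$ lie in $\mathcal T_S$, so these results apply with $\tilde\phi=\phi_S$. $\square$

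### A.3 The posterior

By Proposition 1, we may work on the event that the blocks and $a$ are recovered. We replace $(B_0,\varepsilon,\mu,e)$ by $(B_0U,U'\varepsilon,U'\mu,U'e)$. This maps $h$ to $U'hU$ and $d$ to $U'd$, and leaves $b_0=B_0e$, $\phi$, and $\phi_S$ unchanged.

**Lemma 3.** *Under Assumptions 1–3,*
$$\hat b=b_0+\bar\phi+o_p(T^{-1/2}),\qquad\hat\mu_S=\bar d_S+o_p(T^{-1/2}),\qquad\hat\mu\overset p\to\mu,\qquad\hat V\overset p\to V.$$

*Proof.* Write $O^*(r)$ for $O_p(K^Cr)$ with some constant $C$. Then $O^*(T^{-1/2})=o_p(1)$ and $O^*(T^{-1})=o_p(T^{-1/2})$. Let $\kappa,G,\Gamma,W,L,D$ be the population versions of the quantities in Section 2.3, computed from $\varepsilon$ and $z$ with the same $K$.

*Step 1: Population limits.* We have $G(\omega)=\Pi_{\mathcal G}\exp(\mathrm i\omega'\varepsilon)$. By uniqueness and continuity of Fourier transforms, the real and imaginary parts for rational $\omega$ span a dense subspace of $\mathcal G$.

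For $q\in L^2$, the vector $\alpha_K=WE[Gq]$ minimizes $E(q-\alpha'G)^2+|\alpha|^2/K$. Comparison with any fixed finite linear combination gives
$$\limsup_KE(q-\alpha_K'G)^2\le E(q-\Pi_{\mathcal G}q)^2.$$
By Pythagoras' theorem, $\alpha_K'G\to\Pi_{\mathcal G}q$ in $L^2$.

Lemma 2(i) gives $\Gamma=E[Gs']$. Taking the entries of $s$ for $q$ yields $\Gamma'WG\to s$, and hence $\Gamma'W\Gamma\to\mathcal I$. Taking also the entries of $z\varepsilon$ and using (A.3), we obtain
$$LG\to\mathcal I^{-1}s,\qquad DG\to z\varepsilon-\mu-X\qquad\text{in }L^2. \tag{A.5}$$
The differences in (A.5) are centered and i.i.d. over $t$. Their sample means are therefore $o_p(T^{-1/2})$, and their sample mean squares are $o_p(1)$.

*Step 2: Estimated matrices.* By (A.1) and Proposition 1,
$$\delta_t:=\tilde\varepsilon_t-\varepsilon_t=H\varepsilon_t+\vartheta+\Theta x_t,\qquad H=\tilde B^{-1}B_0-I,$$
where $H$, $\vartheta$, and $\Theta$ are $O_p(T^{-1/2})$. The sample means of $|\delta_t|^2$, $z_t^2|\delta_t|^2$, and $(\hat z_t-z_t)^2$ are $O_p(T^{-1})$.

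There are at most $(n+1)K$ frequencies $\omega^{(l)}$ and $P_c\omega^{(l)}$, each of norm at most $K$. The Lipschitz bound for $\exp(\mathrm ix)$, the Cauchy–Schwarz inequality, and summation of variances over the frequencies show that $\hat\kappa$, $\hat\Gamma$, $\overline{\hat G\hat G'}$, and $\overline{\hat z\tilde\varepsilon\hat G'}$ have errors $O^*(T^{-1/2})$. They also give $\overline{|\hat G-G|^2}=O^*(T^{-1})$. The operator norms of $W$ and $\hat W$ are at most $K$, and $\Gamma'W\Gamma$ has a nonsingular limit. Hence $\hat L-L$ and $\hat D-D$ are $O^*(T^{-1/2})$.

*Step 3: Independence moments.* A second-order Taylor bound and (A.2) give, simultaneously at these frequencies,
$$\hat\kappa(\omega)=\overline{\exp(\mathrm i\omega'\varepsilon)}+\mathrm i\omega'HE[\varepsilon\exp(\mathrm i\omega'\varepsilon)]+\mathrm i\omega'\vartheta\,\kappa(\omega)+O^*(T^{-1}).$$
Insert this in $\hat g(\omega)$ and linearize the product. By independence of the blocks, the terms in $\vartheta$ and in the diagonal blocks of $H$ cancel. With $h_0$ defined by $\operatorname{mat}(h_0)=H^\circ$, we are left with
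$$\hat g=\bar G+\Gamma h_0+O^*(T^{-1}).$$
Since $L\Gamma=I$ and $D\Gamma=0$, Steps 1 and 2 imply
$$\hat H=H^\circ+\bar h+o_p(T^{-1/2}),\qquad\hat D\hat g=\overline{z\varepsilon}-\mu-\bar X+o_p(T^{-1/2}).$$

*Step 4: The estimators.* Write $\hat B=B_0(I+\Lambda)$. Then $\Lambda=\hat H-H+O_p(T^{-1})$, so
$$\Lambda^\circ=\bar h+o_p(T^{-1/2}).$$
The identity $\overline{\tilde\varepsilon\tilde\varepsilon'}=I$ and (A.2) give $H+H'=I-\overline{\varepsilon\varepsilon'}+O_p(T^{-1})$. Therefore
$$e'\Lambda e=\tfrac12\big(\overline{(e'\varepsilon)^2}-1\big)+O_p(T^{-1}).$$
Similarly, $\tilde\mu=\overline{z\varepsilon}+H\mu+O_p(T^{-1})$, and hence
$$\hat\mu=\mu-\Lambda\mu+\bar X+o_p(T^{-1/2}).$$
Lemma 2(iii) now gives the first three claims.

*Step 5: The covariance matrix.* We have $\overline{|\delta|^4}\le T\big(\overline{|\delta|^2}\big)^2=o_p(1)$, and the same bound holds for $\hat z-z$. Together with Step 2, this shows that $\hat z\tilde\varepsilon-z\varepsilon$ and $\tilde\varepsilon\tilde\varepsilon'-\varepsilon\varepsilon'$ vanish in sample mean square. By Steps 1 and 2, so do $\hat h-h$ and $\hat X-X$, and consequently $\hat d-d$ and $\hat\phi-\phi$. The law of large numbers gives $\hat V\overset p\to V$. $\square$

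**Proof of Proposition 3:**

*Part 1.* Let $\tau=T^{-1/2}$. For blocks in $S$, put $v_c=m_c/\tau$ and $Z_c=\hat\mu_c/\tau$. For the other blocks $c\neq a$, put $v_c=(m_c-\hat\mu_c)/\tau$ and $Z_c=0$. By Lemma 3, $Z$ is tight. It therefore suffices to consider deterministic sequences along which $Z\to Z^*$, $\hat\mu\to\mu$, and $\hat V\to V$.

For a block in $S$, divide the prior of $v_c$ by $F(\tau)$. The ball of radius $x>0$ then has mass $F(x\tau)/F(\tau)$, which tends to one by (9) and monotonicity. The measure thus converges vaguely to a unit mass at zero. Since $\sup_{x>0}F(2x)/F(x)<\infty$, balls of radius $x\ge1$ have mass at most $Cx^C$.

For any other block, of dimension $k$, divide the prior of $v_c$ by $\tau^k$ times the prior density of $m_c$ at $\mu_c\neq0$. This measure converges vaguely to Lebesgue measure. For large $T$, balls of radius $x\ge1$ have mass at most $Cx^k$. Indeed, the density is bounded on the ball if $x\tau\le|\mu_c|/4$, and otherwise $\tau^{-k}\le Cx^k$.

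Let $\nu_T$ be the product of these measures, and let $n_V$ denote the $\mathcal N(0,V)$ density. The posterior density of $(b-\hat b)/\tau$ at $y$ is
$$\frac{\int n_{\hat V}(y,v-Z)\,\nu_T(dv)}{\int n_{\hat V_{mm}}(v-Z)\,\nu_T(dv)},$$
where $\hat V_{mm}$ is the block of $\hat V$ belonging to $m$. The Gaussian tails and the polynomial bounds allow us to pass to the limit in both integrals. The limit is the conditional density of the first component of $\mathcal N(0,V)$, given that the $S$ coordinates of the second equal $-Z_S^*$. This is the density of $\mathcal N(-QZ^*_S,V_S)$.

By Scheffé's lemma, the posterior of $b$ is within $o_p(1)$ of $\mathcal N(\hat b-Q\hat\mu_S,V_S/T)$ in total variation. Lemma 3 gives $\hat b-Q\hat\mu_S=b_0+\bar\phi_S+o_p(\tau)$, which proves (10).

*Part 2.* Take independent standardized $t_5$ shocks and $z=\varepsilon_1+\eta$, with $\eta$ standard normal and independent of $\varepsilon$. Then $S=\{2,\dots,n\}$ and $\beta=1$. By (A.7) below, $Q$ has full column rank.

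Let $\hat Q$ and $\hat V_S$ be computed from $\hat V$ as in (5). The posterior of $(b-\hat b+\hat Q\hat\mu_S)/\tau$ is exactly the convolution of $\mathcal N(0,\hat V_S)$ with the posterior of $\hat Qv$. Suppose (10) holds. Dividing characteristic functions shows that the posterior of $\hat Qv$, and hence that of $v$, converges in probability to a point mass at zero.

Consider the posterior odds of the event $\{1<|v_2|\le4,\ |v_j|\le1\text{ for }j>2\}$ against $\{|v_j|\le1\text{ for all }j\}$. They tend to zero in probability. The log-likelihood varies by $O_p(1)$ over these bounded sets, so the prior odds $F(4\tau)/F(\tau)-1$ also tend to zero. Every small $x$ lies in $[\tau,2\tau]$ for some $T$, and then $1\le F(2x)/F(x)\le F(4\tau)/F(\tau)$. Hence (9) holds. $\square$

**Proof of Proposition 4:**

*Part 1.* By Lemma 2(ii), there is $\sigma=\alpha'q^*$ with $E[d_S\sigma]=\delta$. Multiply the law of $(z,\varepsilon)$ by $1+\sigma/\sqrt T$. The law of $u$ is unchanged and $\sqrt T\mu_S=\delta$. Move the mean of $z$ into the intercept and rotate block $a$ to restore Assumption 2.3. The other assumptions continue to hold for large $T$.

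Lemma 2(iii) gives $\sqrt T(b_T-b_0)\to E[\phi\sigma]$. Since $\sigma$ is bounded, the log-likelihood ratio is $\sqrt T\bar\sigma-E[\sigma^2]/2+o_p(1)$, so the sequence is contiguous. By Le Cam's third lemma,
$$\sqrt T(b^*-b_0)\overset d\to\mathcal N(E[\phi_S\sigma],V_S).$$
Finally, $E[\phi_S\sigma]-E[\phi\sigma]=-Q\delta$.

*Part 2.* Let $\ell(x)=xF'(x)/F(x)$, and suppose that
$$\ell(0+)=0,\qquad\ell(x)\le C\ell(y)\quad\text{for }x,y\in(0,1]\text{ with }x\le2y. \tag{A.6}$$
The first condition implies (9). By continuity and positivity of $\ell$, the second extends to every bounded interval. For a block of dimension $k$, the prior density at radius $x$ is proportional to $\ell(x)F(x)x^{-k}$. We claim that, for $x\ge1$,
$$\Pi(|m_c-\hat\mu_c|\le x\tau)\le\frac{Cx^C}{\ell(\tau)}\,\Pi(|m_c-\hat\mu_c|\le\tau).$$

If $|\hat\mu_c|\ge2x\tau$, the density varies by a bounded factor over the larger ball, and the claim follows. Otherwise, the left side is at most $F(3x\tau)\le Cx^CF(\tau)$. The smaller ball contains a ball of radius $\tau/4$ on which $\tau/2\le|m_c|\le\min(3x\tau,C_0+1)$. There the density is at least $C^{-1}\ell(\tau)F(\tau)(x\tau)^{-k}$. This proves the claim.

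Multiply the claim over the blocks. For integers $j\ge1$, the posterior probability of $j<\max_c|m_c-\hat\mu_c|/\tau\le j+1$ is then at most
$$Cj^C\ell(\tau)^{-n}\exp\big(-j^2/(2C_0)\big).$$
Sum over $j$ beyond a sufficiently large multiple of $\sqrt{\log(2+1/\ell(\tau))}$. This bounds the posterior mean of $|m-\hat\mu_{-a}|$ by $C\tau\sqrt{\log(2+1/\ell(\tau))}$. Given $m$, the vector $b-\hat b$ is normal, with mean of norm at most $C|m-\hat\mu_{-a}|$ and covariance matrix at most $C_0\tau^2I$. The same bound therefore holds for $|b-\hat b|$.

For (11), $\ell(x)=F(x)/(1+x)$. It satisfies (A.6), and $1/\ell(\tau)$ has order $\log T$.

For a general sequence $r_T$, define
$$\ell(x)=\sup_T\big\{\exp(-r_T^2)\min(1,x\sqrt T)\big\}.$$
Since $\exp(-r_T^2)\to0$, this function is continuous and vanishes at zero. It is nondecreasing, with $\ell(2x)\le2\ell(x)$ and $\ell(\tau)\ge\exp(-r_T^2)$. Set $F(x)=\frac12\exp\big(-\int_x^1\ell(y)\,dy/y\big)$ on $(0,1]$, and extend it to a distribution function with a positive continuous density. This prior satisfies (A.6) and gives the stated bound. $\square$

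### A.4 Efficiency gains

**Proof of Proposition 5:**

Let $\eta=z-E[z\mid\varepsilon_1]$ and $j\ne1$. All conditional means $E[z\varepsilon_j\mid\varepsilon_k]$ vanish. The only possibly nonzero covariances of $z\varepsilon_j$ with entries of $s$ are $E[z\varepsilon_js_{j1}]=\gamma$ and $E[z\varepsilon_js_{1j}]=\beta$. Hence $X_j=\eta\varepsilon_j+\gamma h_{j1}+\beta h_{1j}$, and
$$d_j=\eta\varepsilon_j+\beta h_{1j},\qquad(B_0^{-1}\phi)_j=h_{j1},\qquad\operatorname{Var}\begin{pmatrix}h_{j1}\\h_{1j}\end{pmatrix}=\frac1{\Delta_j}\begin{pmatrix}J_1&-1\\-1&J_j\end{pmatrix}. \tag{A.7}$$
The pairs $(h_{j1},d_j)$ are uncorrelated across $j$ and with $\varepsilon_1^2$. Thus $B_0^{-1}V_S(B_0^{-1})'$ is diagonal, with
$$v_j=\frac{J_1}{\Delta_j}-\frac{\beta^2/\Delta_j^2}{\sigma_\eta^2+\beta^2J_j/\Delta_j}=\frac{J_1+\rho}{J_j(J_1+\rho)-1}.$$

Without the exogeneity restrictions, the proof of Proposition 2 applies with $S$ empty and gives the variance $J_1/\Delta_j$. The usual proxy estimator is $\hat b$ with a single block. Its influence function has coordinate $z\varepsilon_j/\gamma$, with variance $1/\lambda$.

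For the inequality, let
$$q=\varepsilon_1-\frac{\psi_1-\beta\eta/\sigma_\eta^2}{J_1+\rho}.$$
Then $E[zq]=\gamma$ and $E[q^2]=1-1/(J_1+\rho)$. The Cauchy–Schwarz inequality gives $\lambda\le1-1/(J_1+\rho)$, which is the inequality in (12). $\square$

**Proof of Proposition 6:**

The innovations are $\varepsilon_t-H\varepsilon_t/\sqrt T$. The determinant contributes $-\sqrt T\operatorname{tr}H-\operatorname{tr}(H^2)/2+o(1)$ to the log-likelihood ratio. By Taylor's theorem, the densities contribute
$$\sum_j\Big(\sqrt T\,\overline{\psi_j(H\varepsilon)_j}-\tfrac12E\big[\dot\psi_j(H\varepsilon)_j^2\big]\Big)+o_p(1),$$
where $\dot\psi_j$ is the derivative of $\psi_j$ and $E\dot\psi_j=J_j$. The $j$th proxy moment is $\sqrt T\,\overline{z\varepsilon_j}-\gamma H_{j1}+o_p(1)$. All remainders are uniform on bounded sets.

By independence, the pair $(H_{j1},H_{1j})$ separates from the other entries in the resulting quadratic. Its linear coefficient is $\sqrt T$ times the sample mean of
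$$\big(\psi_j\varepsilon_1+\gamma z\varepsilon_j/E[z^2],\ \ \psi_1\varepsilon_j\big).$$
Both $\psi_j\varepsilon_1$ and $\psi_1\varepsilon_j$ have covariance $\gamma$ with $z\varepsilon_j$. The curvature matrix and the covariance matrix of the linear coefficient are therefore
$$\begin{pmatrix}J_j+\lambda&1\\1&J_1\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}J_j+3\lambda&1+\lambda\\1+\lambda&J_1\end{pmatrix}.$$
The first row of the inverse curvature matrix is $(J_1,-1)/(\Delta_j+\lambda J_1)$. This gives $\tilde v_j$, and the maximizer has variance
$$\frac{J_1(\Delta_j+3\lambda J_1-2\lambda)}{(\Delta_j+\lambda J_1)^2},$$
which equals (13). It exceeds $\tilde v_j$ when $J_1>1$. It exceeds $J_1/\Delta_j$ if and only if $\Delta_j(\Delta_j+3\lambda J_1-2\lambda)>(\Delta_j+\lambda J_1)^2$, which reduces to $\Delta_j(J_1-2)>\lambda J_1^2$. $\square$
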